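# Exact low-frequency exponents of non-phononic excitations in finite glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized heterogeneous-elasticity theory ties the exponent of the non-phononic density of states, $g(\omega)\propto\omega^s$, to the smoothing (tapering) of the pair potential at its cutoff. We determine $s$ rigorously from the particle Hamiltonian, for $\omega\to0$ at fixed particle number, in ensembles with continuous quenched disorder such as polydispersity. The results hold for almost every potential with a given tapering, once decoupled zero modes such as rattlers are excluded. A steepest-descent quench from any parental temperature gives either a gap or $s=3$, for every tapering order $2\le m\le\infty$. No protocol gives $s<3$. If the samples must also be stable against $k$ strains of the cell, no protocol gives $s<3+k$, and we give a condition under which this value is attained.

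## I. Introduction

Glasses have more low-frequency vibrations than Debye's theory allows, and the excess shows up in their scattering spectra and thermal properties [1]. In simulations it is isolated by using samples too small to carry slow waves. One averages over many such samples and fits the density of states (DoS) to $g(\omega)\propto\omega^s$. Often $s=4$ is found [2], but smaller values occur in small systems quenched from high parental temperatures $T^*$ [3,4].

Schirmacher *et al.* [5] proposed a generalized heterogeneous-elasticity theory (GHET), in which the tail reflects the distribution $P(\sigma)$ of small frozen-in stresses:

$$
\Delta g(\omega)\propto\omega\,\sigma^2P(\sigma)\big|_{\sigma=\zeta\omega^2}. \tag{1}
$$

A potential vanishing as $(r_c-r)^{m+1}$ at its cutoff then gives $s=3+2/m$, so that $s=4$ would be a consequence of the usual choice $m=2$. Lerner and Bouchbinder disputed this [6]. The authors of GHET replied with new data for $m=2$ and $m=\infty$ [7], and have since simulated a family of tapering functions [8].

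A second question concerns the boundaries. A minimum in a fixed cell need not be stable against deformations of the cell [9]. When such stability is imposed, exponents near $5$, $5.5$ and $6.5$ are measured [10–12]. We know of no derivation of the exponent in these ensembles.

The theoretical work closest to ours is that of Gurarie and Chalker [13] and of Xu, Liu and Nagel [14]. The former obtained $\omega^3$ for the local minima, and $\omega^4$ for the global minimum, of a random function of one variable. The latter argued that fold instabilities contribute $\omega^3$ to the DoS of sphere packings. The cubic mechanism is therefore known. To show that it fixes the exponent of a quenched particle system, one must also control the probability that a quench finds a nearly unstable minimum, all instabilities more degenerate than folds, and the non-analyticity at the cutoff.

In this paper we supply these steps and prove that $s=3$ irrespective of the tapering. We then derive the law $s=3+k$ for samples stable against $k$ strains. Finally we compare both results with GHET and with the simulations.

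## II. Microscopic theory of the low-frequency spectrum

### A. Model and counting formula

We consider $N$ particles of unit mass in a $d$-dimensional periodic cell wider than twice the interaction range. With the center of mass fixed, their Cartesian positions form a vector $x$ with $n=d(N-1)$ components. The energy is

$$
E=\sum_e\phi(\rho_e)+U(\gamma,\theta),\qquad \rho_e=r_{ij}/D_{ij}, \tag{2}
$$

where $e=(i,j)$ labels pairs and $D_{ij}$ is the pair diameter. Positive pair-dependent prefactors would change nothing below. The potential is smooth on $(0,\rho_c]$ and zero beyond. It vanishes at $\rho_c$ together with its first $m$ derivatives, $2\le m\le\infty$.

The diameters and the cell depend smoothly on $\ell\ge1$ quenched parameters $\theta$. These have a bounded, continuous, positive density $f$ on an open set, which may be arbitrarily small. They can be the diameters of a polydisperse glass, or the volume and shape of the cell. The cell also depends smoothly on $k\ge0$ strains $\gamma$, and the smooth term $U$ allows for an applied stress.

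With $q=(x,\gamma)$, the extended Hessian is

$$
\hat H=\partial_q^2E=\begin{pmatrix}H&\Xi\\ \Xi^T&\partial_\gamma^2E\end{pmatrix}. \tag{3}
$$

The frequencies are always those of the ordinary Hessian $H$, with eigenvalues $\lambda_j=\omega_j^2$ in increasing order. We count samples with $\hat H>0$ in two ensembles:

- In the *sorted* ensemble the energy is minimized over $z=x$ at $\gamma=0$, and samples unstable to strain are discarded [11].
- In the *relaxed* ensemble it is minimized over $z=(x,\gamma)$ [9,10,12].

For $k=0$ both reduce to the usual fixed-cell ensemble.

A *state* is a point $p=(z,\theta)$ with $\partial_zE=0$. We write $M$ for the set of states and $J=\partial_z^2E$. The weight $w(p)$ is $f(\theta)$ times the probability that the preparation ends at $z$, given $\theta$. Thus $w\le\sup f$ for every protocol.

By a *quench* we mean steepest descent, in any smooth metric, from an initial distribution whose density is positive and continuous in $(z,\theta)$. The Boltzmann distribution at any $T^*>0$ is an example.

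The DoS of the samples lying in a set $\mathcal K$ is, by the change of variables behind the Kac–Rice formula [15],

$$
g(\omega)=\frac{2\omega}{n}\int_{\mathcal K,\ \hat H>0}dz\,d\theta\;\delta(\partial_zE)\,w\,\det J\,\sum_j\delta(\omega^2-\lambda_j). \tag{4}
$$

Wherever the derivative of $\partial_zE$ with respect to $(z,\theta)$ is onto, $M$ is an $\ell$-dimensional $C^1$ manifold, and $\delta(\partial_zE)\,dz\,d\theta$ is a continuous positive density on it.

Bounds on $g$ are meant as bounds between measures on some interval $0<\omega<\omega_0$. The positive constants $c$ and $C$ may depend on everything except $\omega$.

For finite $m$ the energy is only piecewise smooth. We continue $\phi|_{(0,\rho_c]}$ smoothly beyond $\rho_c$, and let $E_S$ be the smooth energy obtained by summing this continuation over a fixed set $S$ of pairs. We call $S$ *adjacent* to $p$ if it contains all pairs with $\rho_e<\rho_c$ and none with $\rho_e>\rho_c$.

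Since $m\ge2$, all adjacent $E_S$ agree with $E$ to second order at $p$, and at each nearby point at least one of them does. The Hessian is therefore locally Lipschitz. Along a $C^1$ curve near $p$, its derivative equals almost everywhere that of the Hessian of an adjacent $E_S$. This is the only property of the tapering that we use.

### B. Generic potentials and regular marginal states

To rule out accidental degeneracies we allow a perturbation of the potential away from the cutoff. Let $I$ be any open interval with closure in $(0,\rho_c)$. Let $\chi$ be smooth, positive on $I$ and zero elsewhere. We replace $\phi$ by

$$
\phi_\xi(\rho)=\phi(\rho)+\chi(\rho)\sum_{i=0}^{2N(N-1)-1}\xi_i\rho^i. \tag{5}
$$

The vector $\xi$ is the same for all pairs and all samples, and it is not averaged over. "Almost every potential" means Lebesgue-almost every $\xi$. This includes arbitrarily small perturbations, all with exactly the tapering of $\phi$.

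We call a pair a *simple bond* if $\rho_e\in I$ and no other pair has the same reduced length. Put $b_e=\partial_q\rho_e$. A deformation $u$ *stretches* $e$ if $b_e\cdot u\neq0$.

By Hermite interpolation, $\xi$ can change any one of $\phi',\phi'',\phi'''$ at one simple bond while leaving all the other such values fixed. Unit changes have the following effects:

$$
\begin{aligned}
\phi'&:\quad \delta(\partial_qE)=b_e,\\
\phi''&:\quad \delta(\partial_qE)=0,\quad\delta\hat H=b_eb_e^T,\\
\phi'''&:\quad \delta(\partial_qE)=0,\quad\delta\hat H=0,\quad\delta(\partial_q^3E)=b_e^{\otimes3}.
\end{aligned} \tag{6}
$$

A state is *marginal* if $\hat H\ge0$ and $H$ has a zero mode $\psi\ne0$. We identify $\psi$ with $(\psi,0)$. Positivity then implies $\hat H\psi=0$. A deformation $u=(\delta x,\delta\gamma)$ is *balanced* if it produces no force on the particles, $H\delta x+\Xi\,\delta\gamma=0$.

We call a marginal state *regular* under the following condition:

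- For $k=0$, every zero mode stretches at least one simple bond.
- For $k\ge1$, every zero mode and every nonzero balanced deformation stretch at least one simple bond in common.

This excludes zero modes such as those of rattlers, of exactly symmetric configurations, and of subunits that do not feel a strain of the cell. It allows several zero modes and imposes no condition on the anharmonic terms.

Simple bonds stay simple under small changes, and limits of zero modes or balanced deformations are again of the same kind. Regularity is therefore an open condition among marginal states.

From now on $\mathcal K$ is any compact set containing no irregular marginal state. Lower bounds for $\mathcal K$ also hold for the full ensemble.

We use the parametric form of Sard's theorem [16]:

> Let $\Phi(p,\xi)$ be a smooth map into $\mathbb R^r$. For almost every $\xi$, at every zero where the derivative with respect to $(p,\xi)$ is onto, the derivative with respect to $p$ alone is onto.

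We apply it to countably many maps, none of which involves $\mathcal K$, $f$ or the protocol. A single null set of potentials is therefore excluded. To show that a derivative is onto, we show that a covector annihilating its range must vanish.

### C. Basin of attraction near a fold

We call a state $p_0$ a *fold* if $J\ge0$ has a one-dimensional kernel, spanned by a unit vector $\psi$ with

$$
\tau=\min_{S\ \text{adjacent}}\partial_\psi^3E_S>0. \tag{7}
$$

The barrier protecting a minimum vanishes as a fold is approached. We show that its weight does not.

Let $(z_*,\theta)$ be a state with $J>0$ near $p_0$. Its lowest eigenvalue $\lambda$ is small, with eigenvector $\psi_*$ close to $\psi$. The other eigenvalues exceed a fixed $\Lambda>0$. We take linear coordinates in which the metric is Euclidean at $z_*$, write $z-z_*=X\psi_*+Y$ with $Y\perp\psi_*$, and consider the region

$$
0<X\le X_0,\qquad |Y|\le LX^2,\qquad\text{with } LX_0\le1. \tag{8}
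$$

In this region the descent equations are

$$
\dot X=-\lambda X-R_\parallel,\qquad \dot Y=-JY-R_\perp, \tag{9}
$$

with $J$ evaluated at $z_*$.

Since the Hessian is Lipschitz and $|z-z_*|\le2X$, the Taylor remainder of the gradient is $O(X^2)$, with a constant independent of $L$. Its component along $\psi_*$ is half a weighted average of $\partial^3E_S[\psi_*,z-z_*,z-z_*]$ along the segment from $z_*$ to $z$, with $S$ adjacent to $p_0$. The variation of the metric adds only $O([\lambda+(L+1)X_0]X^2)$. Hence

$$
|R|\le C_1X^2,\qquad R_\parallel\ge\tau X^2/4, \tag{10}
$$

where $C_1$ is independent of $L$, provided that $X_0$ and the distance to $p_0$ are small enough for the given $L$.

We choose $L=2C_1/\Lambda$ and also require $\lambda+C_1X_0<\Lambda/4$. Then $\dot X<0$ throughout the region, and on its wall $|Y|=LX^2$ we have

$$
\frac{d}{dt}\big(|Y|-LX^2\big)\le X^2\big[-\Lambda L+C_1+2L(\lambda+C_1X_0)\big]<0. \tag{11}
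$$

A trajectory starting in the region therefore stays in it and converges to $z_*$. The volume of the region is bounded below independently of $\lambda$. For a quench it follows that

$$
w\ge c\quad\text{for all states with }J>0\text{ near a fold.} \tag{12}
$$

### D. Spectrum in a fixed cell: the cubic law

Let $k=0$, and let $p_0$ be a regular marginal state with $r$ independent zero modes.

*All soft eigenvalues can be raised together.* We adapt a device from nonsmooth Sard theory [17]. Take one adjacent set $S_0$, introduce an auxiliary $n\times n$ matrix $Q_S$ for every adjacent $S$, and define

$$
\Phi=\Big(\partial_xE_{S_0},\ \sum_S\operatorname{Tr}Q_S^TH_SQ_S\Big). \tag{13}
$$

This map vanishes at $p_0$ whenever $HQ_S=0$ for all $S$. Suppose that these $Q_S$ are not all zero, and let $(a,\alpha)$ annihilate the range of the derivative.

Varying $\phi''$ gives $\alpha\sum_S|Q_S^Tb_e|^2=0$ for every simple bond, so $\alpha=0$ by regularity. Varying $x$ then gives $Ha=0$. Varying $\phi'$ gives $b_e\cdot a=0$ for every simple bond, so $a=0$, again by regularity.

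For almost every potential the derivative at fixed $\xi$ is therefore onto. The derivative with respect to $Q_S$ vanishes, because $H_SQ_S=0$. Thus $M$ is a manifold near $p_0$, and the linear form

$$
\eta\mapsto\sum_S\operatorname{Tr}\big(Q_SQ_S^T\,\partial_\eta H_S\big) \tag{14}
$$

is nonzero on its tangent space.

With the normalization $\sum_S\operatorname{Tr}Q_SQ_S^T=1$, these forms make up a compact convex set that does not contain zero. By the separation theorem there is one tangent vector $\eta$ on which all of them are positive. In particular,

$$
\psi\cdot(\partial_\eta H_S)\psi\ge c\quad\text{for all unit zero modes }\psi\text{ and all adjacent }S. \tag{15}
$$

Choose coordinates $(t,y)\in\mathbb R\times\mathbb R^{\ell-1}$ on $M$, centered at $p_0$, with $\partial_t=\eta$ at $p_0$. For almost every $t$, first-order perturbation theory gives $\partial_t\lambda_j=\psi_j\cdot(\partial_tH)\psi_j$ for some unit eigenvector $\psi_j$. For $j\le r$ this vector is close to the kernel at $p_0$. In a small coordinate box we therefore have

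$$
c\le\partial_t\lambda_j\le C,\qquad j\le r, \tag{16}
$$

while the other eigenvalues stay away from zero.

*Upper bound.* On the stable states in the box, $\det H\le C\lambda_j$. Equation (16) gives $\int dt\,\delta(\omega^2-\lambda_j)\le1/c$. The box thus contributes at most $C\omega^3$ to Eq. (4).

Finitely many boxes cover the marginal states in $\mathcal K$. Outside them, compactness bounds $\lambda_1$ away from zero on the counted states. Hence $g\le C\omega^3$.

*Folds are dense among regular marginal states.* By Eq. (16), for each small $y$ there is exactly one $t$ with $\lambda_1=0$, and this marginal state is regular. We remove three kinds of such states. Each satisfies $\partial_xE_S=0$ and two further equations.

(a) There are at least two zero modes. Take an invertible principal block of $H$ of maximal size. Its Schur complement vanishes. Varying $\phi''$ changes that complement by $\bar b_e\bar b_e^T$, where $\bar b_e$ is the restriction of $b_e$ to the kernel. By regularity two of these matrices are linearly independent. Hence some two entries of the complement can be varied independently, and their vanishing gives the two equations.

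(b) There is one zero mode, and $\partial_\psi^3E_S=0$. The equations are this one and $\lambda_1=0$. They are controlled by $\phi'''$ and $\phi''$, respectively, at a simple bond stretched by $\psi$.

(c) There is one zero mode, and it stretches a pair $e$ lying exactly at the cutoff. The equations are $\lambda_1=0$ and $\rho_e=\rho_c$. The first is controlled by $\phi''$. The second is controlled by moving $x$ along $\psi$, which leaves the force unchanged to first order.

In each case these variations, taken in the stated order, eliminate the two extra components of an annihilating covector. The remaining component vanishes as it did for Eq. (13).

For almost every potential, the states (a)–(c) thus lie in countably many manifolds of dimension $\ell-2$, which are empty if $\ell=1$. Their coordinates $y$ form a null set.

At any remaining state, a pair at the cutoff contributes $\phi'''(\rho_c^-)(b_e\cdot\psi)^3=0$ to the cubic coefficient. All adjacent $E_S$ then have the same nonzero coefficient. With a suitable sign of $\psi$, the state is a fold.

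*Lower bound.* In a box around such a fold, $\det H\ge c\lambda_1$ on the stable states, and $w\ge c$ by Eq. (12). Equation (16) gives $\int dt\,\delta(\omega^2-\lambda_1)\ge1/C$ for all small $y$ and $\omega$. Equation (4) then yields $g\ge c\omega^3$. We have proved the following.

**Result 1.** *Let $k=0$ and $2\le m\le\infty$. For almost every potential and every protocol, $g(\omega)\le C\omega^3$. If $\mathcal K$ contains no marginal state, the spectrum has a gap. If its interior contains one, then every quench gives*

$$
c\,\omega^3\le g(\omega)\le C\,\omega^3. \tag{17}
$$

If marginal states occur only on the boundary of $\mathcal K$, an arbitrarily small enlargement of $\mathcal K$ leads to Eq. (17).

The lower bound also has a version for the unperturbed potential. Suppose that the model has one fold with $\psi\cdot\partial_\theta\partial_xE\neq0$, that is, one ordinary saddle-node bifurcation. Then $M$ is a manifold there, and the tangent vector $\eta=(\psi,0)$ satisfies Eq. (15) by Eq. (7). The last step of the proof applies unchanged. *For any potential, a single ordinary saddle-node implies $g\ge c\omega^3$ in the full quenched ensemble.*

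### E. Spectrum of strain-stable samples: the role of the boundaries

Let now $k\ge1$. A unit eigenvector $\psi$ of $H$ with eigenvalue $\lambda$ couples to the strains through $v=\Xi^T\psi\in\mathbb R^k$. If $\hat H>0$, positivity of its $2\times2$ minors gives

$$
|v|^2\le C\lambda. \tag{18}
$$

A soft mode must therefore nearly decouple from all $k$ strains. We show that this costs a factor $\omega^k$.

*The couplings are coordinates.* At a regular marginal state, and for each adjacent $S$, consider

$$
\Phi(z,\theta,\psi)=\big(\partial_zE_S,\ \hat H_S\psi\big),\qquad|\psi|=1. \tag{19}
$$

Let $\psi$ be a zero mode, and let $(a,u)$ annihilate the range of the derivative. Varying $\psi$, and using $\hat H\psi=0$, shows that $u$ is balanced. Varying $\phi''$ gives $(b_e\cdot\psi)(b_e\cdot u)=0$ for all simple bonds, so $u=0$ by regularity.

Varying $z$ then gives $Ja=0$, so $a$ is balanced. Varying $\phi'$ shows that $a$ stretches no simple bond, so $a=0$.

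For almost every potential, $\Phi$ is therefore a submersion at these points. In particular, the states of $E_S$ form a manifold $M_S$ there. The triples $(p,\psi,\lambda)$ with $p\in M_S$ and $H_S\psi=\lambda\psi$ form an $\ell$-dimensional manifold $\tilde M_S$. On it, $\lambda$ and $v$ can be completed to local coordinates $(\lambda,v,y)$, with $y\in\mathbb R^{\ell-k-1}$. Regular marginal states thus occur only if $\ell\ge k+1$.

*Upper bound.* By compactness, finitely many such charts contain all sufficiently soft eigenpairs of the counted states in $\mathcal K$. The projections $\tilde M_S\to M_S$ have bounded Jacobians. Moreover $\det J\le C\lambda$, where in the relaxed ensemble we use $\det\hat H\le\det H\,\det\partial_\gamma^2E$. The area formula and Eq. (18) give

$$
g(\omega)\le C\omega\int d\lambda\,\lambda\,\delta(\omega^2-\lambda)\int_{|v|^2\le C\lambda}d^kv\le C\omega^{3+k}. \tag{20}
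$$

*Lower bound.* Call a marginal state *elementary* if $\hat H$ has a one-dimensional kernel and no pair lies exactly at the cutoff. Suppose that one lies in the interior of $\mathcal K$. Near it $\lambda=\lambda_1$ is a simple eigenvalue, so $(\lambda,v,y)$ are coordinates on $M$ itself.

Append $\partial_\psi^3E$ to the map (19). The derivative is still onto, since $\phi'''$ changes only the new component. For almost every potential, the zeros of $\partial_\psi^3E$ are therefore nowhere dense in the set $\lambda=0$, $v=0$. After a small shift in $y$ the state is a fold, and Eq. (12) applies.

Let $H_\perp$ and $\Xi_\perp$ denote the parts of $H$ and $\Xi$ orthogonal to $\psi$. The stiffness matrix of the cell is

$$
G=G_\perp-\frac{vv^T}{\lambda},\qquad G_\perp=\partial_\gamma^2E-\Xi_\perp^TH_\perp^{-1}\Xi_\perp. \tag{21}
$$

Here $G_\perp$ is smooth. It is positive definite because the kernel of $\hat H$ at the marginal state is one-dimensional. The condition $\hat H>0$ is equivalent to $\lambda>0$ together with

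$$
\beta\equiv\frac{\det G}{\det G_\perp}=1-\frac{v\cdot G_\perp^{-1}v}{\lambda}>0. \tag{22}
$$

Also $\det J=\lambda\det H_\perp\,(\beta\det G_\perp)^\nu$, with $\nu=0$ in the sorted ensemble and $\nu=1$ in the relaxed one.

Write $\delta(\partial_zE)\,dz\,d\theta=\mu\,d\lambda\,d^kv\,dy$ and substitute $v=\omega\hat v$. A small coordinate box contributes exactly

$$
\frac2n\,\omega^{3+k}\int dy\int_{\beta>0}d^k\hat v\;\mu\,w\,\det H_\perp\,(\beta\det G_\perp)^\nu \tag{23}
$$

to the DoS. As $\omega\to0$ the inner domain tends to the ellipsoid $\hat v\cdot G_\perp^{-1}\hat v<1$. Since $w\ge c$, the integral is bounded below.

**Result 2.** *Let $k\ge1$ and $2\le m\le\infty$. For almost every potential, in both ensembles and for every protocol, $g(\omega)\le C\omega^{3+k}$. If the interior of $\mathcal K$ contains an elementary marginal state, then every quench gives*

$$
c\,\omega^{3+k}\le g(\omega)\le C\,\omega^{3+k}. \tag{24}
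$$

Under the additional assumption that $w$ has a limit $w_0(y)$ as $(\lambda,v)\to0$, for almost every $y$, dominated convergence can be applied to Eq. (23). The box then contributes $A\omega^{3+k}[1+o(1)]$, with

$$
A=\frac{2\pi^{k/2}}{n\,\Gamma(1+\nu+k/2)}\int dy\;\mu\,w_0\det H_\perp\,(\det G_\perp)^{\nu+1/2}. \tag{25}
$$

Radial integration over the ellipsoid gives the limiting distribution of the ratio (22) among its soft modes:

$$
\mathcal P(\beta)\propto\beta^{\nu}(1-\beta)^{k/2-1},\qquad0<\beta<1. \tag{26}
$$

This distribution contains no material parameter.

### F. Existence of the required marginal states

We finally show that the hypotheses of Eqs. (17) and (24) hold for a nonempty open set of $\xi$, not necessarily small. The construction works for every tapering, for $d=2,3$, and for any number $0\le k\le d(d+1)/2-1$ of independent shear strains.

Let $\theta$ consist of a dilation $\gamma_0$ and either $k$ imposed shears (sorted ensemble) or $k$ applied shear stresses (relaxed ensemble). In this subsection $b_e$, balanced deformations and the Hessian $H'$ refer to the variables $q'=(x,\gamma,\gamma_0)$.

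Start from a large triangular or fcc lattice of equal particles, with nearest-neighbor distance in $I$, and single out a particle $0$. The nearest-neighbor network with unit springs has two properties:

1. It is infinitesimally rigid, cell strains included, with or without particle $0$. The remaining triangles, or tetrahedra and octahedra, are still joined along edges or faces.
2. Every nonzero balanced deformation stretches a bond of particle $0$. Inversion symmetry makes such a deformation affine, and the bond directions determine a symmetric strain.

Both properties survive a small generic displacement of the particles. After it, all nearest-neighbor bonds are simple, no pair is at the cutoff, and any $d$ bond directions at particle $0$ are independent.

Now set the spring constants $\kappa_e$ to zero on all but $d-1$ bonds of particle $0$. The nonnegative matrix $\sum_e\kappa_eb_eb_e^T$ has a single zero mode $\psi$. Up to a translation it moves only particle $0$, and it stretches all the springless bonds.

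Suppose that a balanced $u$ stretches no springless bond. Force balance on particle $0$ shows that it does not stretch the other $d-1$ bonds either. It is also balanced for the full network, so $u=0$ by property 2. This is the regularity condition. By the argument following Eq. (19), the map $(\psi,\kappa)\mapsto\sum_e\kappa_eb_e(b_e\cdot\psi)$ is a submersion there.

By property 1 we can choose $\phi_\xi'$ on the bonds so that all particles are in equilibrium. Put $\phi_\xi''(\rho_e)=K\kappa_e$, so that

$$
H'/K=\sum_e\kappa_eb_eb_e^T+O(1/K). \tag{27}
$$

For large $K$, the implicit function theorem gives a small adjustment of $(\psi,\kappa)$ for which $H'\psi=(0,0,1)$. Then $\hat H\psi=0$ and the other eigenvalues of $\hat H$ are positive. The state is marginal, elementary and regular. In the relaxed ensemble, the equations $\partial_\gamma E=0$ merely fix the applied stresses.

To make this state persistent, put $\phi_\xi'''(\rho_e)=K'\,b_e\cdot\psi$. Consider the equations $\partial_xE=0$ and $\hat H\psi=0$, which are as many as the unknowns $(q',\psi)$ with $|\psi|=1$. Let $(u,\delta\psi)$ solve their linearization.

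The first equation says that $u$ is balanced, and its product with $\psi$ gives $\delta\gamma_0=0$. The product of the second equation with $u$ gives

$$
0=\partial^3E[\psi,u,u]=K'\sum_e(b_e\cdot\psi)^2(b_e\cdot u)^2+O(|u|^2). \tag{28}
$$

For large $K'$, regularity forces $u=0$, and then $\delta\psi=0$. The solution is nondegenerate and persists for all nearby $\xi$, as claimed.

## III. Consequences for the predictions of GHET

We now compare these results, point by point, with the exponents discussed in Refs. [5–7] and [10–12]. All statements refer to $\omega\to0$ at fixed $N$, under the hypotheses above.

(i) *Tapering.* The integral of Eq. (1) up to frequency $\omega$ is proportional to

$$
\int_0^{\zeta\omega^2}\sigma^2P(\sigma)\,d\sigma\le\zeta^2\omega^4\int_0^{\zeta\omega^2}P(\sigma)\,d\sigma=o(\omega^4) \tag{29}
$$

for every normalizable density $P$. By Eq. (17), the integrated DoS $F(\omega)$ is of order $\omega^4$. Equation (1) therefore cannot give the leading tail, whatever the stress distribution.

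The value $s=3$ predicted in Ref. [7] for $m=\infty$ is the limiting one, but it is equally the limiting value for $m=2$. The amplitudes, and the frequencies at which the limit sets in, can still depend on $m$.

(ii) *Parental temperature.* The upper bound in Result 1 holds for every protocol. An exponent $s=2$ after a quench from high $T^*$ can thus describe only a finite frequency window. The value $s\approx3$ measured for such quenches in Ref. [3] agrees with Eq. (17).

(iii) *Potentials with a minimum.* We made no assumption on the sign of $\phi'$. Tapered Lennard-Jones potentials are covered, and give $s=3$ in a fixed cell rather than the $s=5$ that GHET associates with the minimum. The exponent near $5$ in Ref. [10] was obtained with a repulsive potential after relaxing the shear stress, which points to the ensemble as its cause.

(iv) *Frozen-in stresses.* A zero mode satisfies

$$
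\sum_e\phi''(\rho_e)(b_e\cdot\psi)^2=-\sum_e\phi'(\rho_e)\,\partial_\psi^2\rho_e. \tag{30}
$$

For a convex potential with $\phi''>0$ on $I$, the left side is strictly positive at a regular state. Stresses are then necessary for the tail, as argued in Refs. [5,18]. They must have finite size, since pairs within a distance $\Delta$ of the cutoff contribute only $O(\Delta)$ or less to either side.

(v) *Strain-stable samples.* Stability against all shears means $k=2$ in two dimensions and $k=5$ in three. Equation (24) gives $s=5$ and $s=8$, or $6$ and $9$ if the volume is included.

The reported values $5.5$ and $6.5$ [11,12] are therefore not limiting exponents of this class of ensembles. In three dimensions the spectrum must eventually fall faster than $\omega^{6.5}$, whichever minimizer is used. For mixtures with fixed diameters, these statements apply once an arbitrarily narrow continuous disorder is added.

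Results 1 and 2 together also show that the discarded, strain-unstable samples carry the entire leading $\omega^3$ tail. The exponent measured for them is about $3.3$ [11].

## IV. Discussion

For the ensembles treated here, the limiting exponent of a finite glass does not depend on the tapering or the parental temperature. It is set by the number of strains against which stability is required. The Jacobian in Eq. (4) supplies $\omega^2$, the conversion from eigenvalue to frequency supplies $\omega$, and each strain supplies one more power.

The results have three limitations.

- We have not estimated how $c$, $C$ and $\omega_0$ depend on $N$ and $T^*$. In large or well-annealed samples the cubic tail may lie below the accessible frequencies. An intermediate $\omega^4$ regime is not excluded, and the limit in which $N\to\infty$ is taken first remains open.
- The upper bounds concern almost every potential and leave out neighborhoods of irregular marginal states. The lower bounds are proved for steepest descent only.
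- For a prescribed potential, the existence of a suitable marginal state is a hypothesis. For $k=0$ it is the existence of a single plastic instability of the kind routinely seen in quasistatic simulations [19].

Future simulations can test the theory by plotting $F(\omega)/\omega^{4+k}$ for small polydisperse samples, sorting the same set of minima with increasing $k$. Equation (26) offers a second test, which requires no fit of a power law.
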